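\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\br}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}

\title{A short proof of the scaling limit for a discrete prion model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}
Doumic, Goudon and Lepoutre showed that the discrete model of prion growth converges, after rescaling, to the continuous one. We give a shorter proof, built on one weighted estimate and one compactness lemma. It applies to every solution that obeys the mass balance, removes one of the hypotheses used to derive the monomer equation, and justifies the zero-flux boundary condition.

\medskip
\noindent{\bf AMS Class. No.} 35B45, 45K05, 92D25

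\section*{Introduction}

Prions multiply by attaching normal proteins (monomers) to infectious fibrils (polymers), which lengthen and then break. Masel, Jansen and Nowak \cite{MJN} described this process through the concentration $v$ of monomers and the concentrations $u_i$ of polymers made of $i$ units. With size-dependent rates, their model is
\begin{equation}\label{eq:discrete}
\left\{\begin{aligned}
v'&=\lambda-\gamma v-v\sum_{i\ge n_0}\tau_iu_i+2\sum_{j\ge n_0}\sum_{i<n_0}ik_{i,j}\beta_ju_j,\\
u_i'&=-(\mu_i+\beta_i)u_i-v(\tau_iu_i-\tau_{i-1}u_{i-1})+2\sum_{j>i}k_{i,j}\beta_ju_j,\qquad i\ge n_0,
\end{aligned}\right.
\end{equation}
where $u_{n_0-1}=0$. Monomers are produced at rate $\lambda\ge0$ and degraded at rate $\gamma\ge0$. A polymer of size $j$ gains a unit at rate $v\tau_j$, is degraded at rate $\mu_j$ and splits at rate $\beta_j$. The size of a fragment has law $(k_{i,j})_i$, and fragments smaller than $n_0\ge2$ dissolve into monomers.

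In the model of Greer, Pujo-Menjouet and Webb \cite{GPW}, the size is a real number $x>x_0$:
\begin{align}
V'&=\lambda-\gamma V-V\int_{x_0}^\infty\tau U\ud x+2\int_{x_0}^\infty\beta(y)U(t,y)\int_0^{x_0}xk(x,y)\ud x\ud y,\label{eq:ODE}\\
\partial_tU&=-(\mu+\beta)U-V\partial_x(\tau U)+2\int_x^\infty k(x,y)\beta(y)U(t,y)\ud y.\label{eq:PDE}
\end{align}
Doumic, Goudon and Lepoutre \cite[Theorems 2 and 3]{DGL} derived \eqref{eq:ODE}--\eqref{eq:PDE} from \eqref{eq:discrete}. They followed the method of \cite{CGPV} for the Becker--D\"oring system; see also \cite{LM}. We know of no other proof of their theorems. They bound the moments through truncated systems, and apply the Arzel\`a--Ascoli theorem separately to the rates, to two primitives of the kernel and to the two unknowns. The limit kernel is then rebuilt from its second primitive.

Our aim is to prove the same theorems with less machinery. We keep the general plan (bounds, compactness, passage to the limit) and shorten it by three observations.
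\begin{enumerate}
\item The minimum of two supersolutions is a supersolution. Applied to the weight $\min(1+x^p,Rx)$, this gives the moment bounds directly on the infinite system. Truncated systems and uniqueness are not needed.
\item By Taylor's formula, the hypothesis on the kernel makes the law of a fragment weakly Lipschitz in the size of its parent. The polymer distribution has the same property in time. One lemma therefore gives the compactness of the kernel, the rates and the unknowns, without interpolation or distribution functions.
\item The cutoff at the minimal size lies between two continuous functions. This replaces the second compactness argument for the kernel, and makes one of its hypotheses unnecessary.
\end{enumerate}
The tools are classical. Weights that are linear at infinity are a familiar device for coagulation--fragmentation equations, and our notion of discrete solution follows \cite{BC}. The hypothesis on the kernel is a bound in the stop-loss metric (see \cite{Mu}), and our use of Taylor's formula is the dual form of an integration by parts in \cite{DGL}. Sums of Dirac masses, and test functions that do not vanish at the boundary, are used for a related limit in \cite{DHY}.

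Section \ref{sec:basic} fixes the notions of solution. Section \ref{sec:main} introduces the scaling and states the results, which are proved in Section \ref{sec:moments} and the Appendix. Section \ref{sec:bound} treats the boundary condition. Two endpoint assertions in the auxiliary lemmas of \cite{DGL} are false as printed. We prove them in corrected form, and give the counterexamples in Section \ref{sec:discuss}.

\section{Basic properties of the equations}\label{sec:basic}

For $j\ge2$, the numbers $k_{i,j}$ are nonnegative, vanish unless $1\le i\le j-1$, and satisfy
\begin{equation}\label{as:k}
\sum_ik_{i,j}=1,\qquad k_{i,j}=k_{j-i,j},\qquad\text{hence}\qquad 2\sum_iik_{i,j}=j.
\end{equation}
Fix $\alpha,m\ge0$ and $0\le\theta\le1$. By a \emph{rate $z$ of order $\kappa$} we mean one of the pairs $(z,\kappa)=(\beta,\alpha)$, $(\mu,m)$, $(\tau,\theta)$. We assume that each rate satisfies
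\begin{equation}\label{as:growth}
0\le z_i\le Ki^\kappa,\qquad i\ge1.
\end{equation}

A \emph{solution} of \eqref{eq:discrete} is a family of nonnegative continuous functions of $t\ge0$ such that the series in \eqref{eq:discrete} are locally integrable, the equations hold after integration in time, and the mass $\rho=v+\sum_iiu_i$ is finite and obeys
\[
\rho(t)=\rho(0)+\lambda t-\int_0^t\Big(\gamma v+\sum_ii\mu_iu_i\Big)\ud s.
\]
The solutions considered in \cite{DGL} are of this kind. Our results hold for all such solutions, however they are constructed.

We write $\R_+=[0,\infty)$ and $\br\eta f=\int f\ud\eta$, and we let $x$ also denote the identity function. Functions in ${\cal C}_c^\infty(\R_+)$ need not vanish at $0$. In the continuous model, $U_t=U(t,\cdot)$ is a finite nonnegative measure on $[x_0,\infty)$. The kernel $k_y=k(\cdot,y)$ is a probability measure on $[0,y]$, invariant under $x\mapsto y-x$. Set
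\[
P\varphi(y)=\int_{[x_0,\infty)}\varphi\ud k_y,\qquad g(y)=2\int_{[0,x_0)}x\ud k_y.
\]
The following terminology is that of \cite{DGL,LW}.

\begin{definition}
Let $V$ be continuous and $t\mapsto U_t$ be weakly-$\star$ continuous. The pair $(U,V)$ is a \emph{monomer preserving weak solution} if, for all $t\ge0$ and $\varphi\in{\cal C}_c^\infty((x_0,\infty))$,
\begin{gather}
\br{U_t}\varphi=\br{U_0}\varphi+\int_0^t\br{U_s}{-\mu\varphi+V(s)\tau\varphi'+\beta(2P\varphi-\varphi)}\ud s,\label{eq:weak}\\
V(t)+\br{U_t}x=V(0)+\br{U_0}x+\lambda t-\int_0^t\big(\gamma V(s)+\br{U_s}{x\mu}\big)\ud s,\label{eq:mass}
\end{gather}
and if \eqref{eq:ODE} holds, that is, $V'=\lambda-\gamma V-V\br{U_t}\tau+\br{U_t}{\beta g}$.
\end{definition}

\section{Main result}\label{sec:main}

\subsection{Notations and rescaled equations}

The parameter $\ep$ runs through a sequence tending to $0$, and subsequences are not relabelled. The threshold $n_0=n_0(\ep)\ge2$ satisfies
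\[
x_\ep:=\ep n_0(\ep)\longrightarrow x_0\ge0.
\]
We use the scaling of \cite{DGL}: the family $(v^\ep,\ep^2u_i^\ep)$ is a solution of \eqref{eq:discrete} with the rates $\ep^\alpha\beta_i$, $\ep^m\mu_i$, $\ep^{\theta-1}\tau_i$. Thus
\begin{equation}\label{eq:rescaled}
(u_i^\ep)'=-(\ep^m\mu_i+\ep^\alpha\beta_i)u_i^\ep-\ep^{\theta-1}v^\ep(\tau_iu_i^\ep-\tau_{i-1}u_{i-1}^\ep)+2\ep^\alpha\sum_{j>i}k_{i,j}\beta_ju_j^\ep.
\end{equation}
The results concern the step functions
\[
u^\ep(t,x)=u_i^\ep(t),\qquad z^\ep(x)=\ep^\kappa z_i,\qquad k^\ep(x,y)=k_{i,j}/\ep,
\]
where $i=\lfloor x/\ep\rfloor$ and $j=\lfloor y/\ep\rfloor$. Here $u_i^\ep=0$ for $i<n_0$. We also set $z_0=0$, and complete the kernel for $j=0,1$ by $k_{0,0}=1$, $k_{0,1}=k_{1,1}=\frac12$ and zeros, so that \eqref{as:k} holds for every $j$. These last values do not enter the system.

The proofs use the atomic measures
\[
\nu_t^\ep=\ep\sum_{i\ge n_0}u_i^\ep(t)\,\delta_{\ep i},\qquad \pi_y^\ep=\sum_ik_{i,\lfloor y/\ep\rfloor}\,\delta_{\ep i}.
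\]
Spreading each atom $\ep i$ uniformly over $[\ep i,\ep(i+1))$ turns them into $u^\ep(t,x)\ud x$ and $k^\ep(x,y)\ud x$. In analogy with $P$ and $g$, put
\[
P^\ep\varphi(y)=\int_{[x_\ep,\infty)}\varphi\ud\pi_y^\ep,\qquad g^\ep(y)=2\int_{[0,x_\ep)}x\ud\pi_y^\ep,
\]
and note that $0\le g^\ep\le2x_\ep$. The monomer equation and the mass balance become
\begin{gather}
(v^\ep)'=\lambda-\gamma v^\ep-v^\ep\br{\nu_t^\ep}{\tau^\ep}+\br{\nu_t^\ep}{\beta^\ep g^\ep},\label{eq:ODEep}\\
v^\ep(t)+\br{\nu_t^\ep}x=v^\ep(0)+\br{\nu_0^\ep}x+\lambda t-\int_0^t\big(\gamma v^\ep(s)+\br{\nu_s^\ep}{x\mu^\ep}\big)\ud s.\label{eq:massep}
\end{gather}

Fix $p>\max(\alpha,1+m)$, so that $p>1$, and let $w(x)=1+x^p$. We assume that, with $\rho^0$ and $M$ independent of $\ep$,
\begin{equation}\label{as:init}
v^\ep(0)+\br{\nu_0^\ep}x\le\rho^0,\qquad \br{\nu_0^\ep}w\le M.
\end{equation}
The assumptions of \cite{DGL} on the initial data imply \eqref{as:init}, with $p$ equal to their $1+\sigma$. Finally, let $\|f\|_w=\sup_{\R_+}|f|/w$, and let $X$ be the space of continuous functions on $\R_+$ that are $o(w)$ at infinity, with this norm.

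\subsection{Compactness assumptions on the coefficients}

As in \cite{DGL}, we assume that for each rate, and for all $i\ge1$ and $j\ge2$,
\begin{gather}
|z_{i+1}-z_i|\le Ki^{\kappa-1},\label{as:coef}\\
\Big|\sum_{l=0}^{i-1}\sum_{r=0}^{l-1}(k_{r,j+1}-k_{r,j})\Big|\le K.\label{as:kcompact}
\end{gather}
We may take $K\ge2$. All our subsequences come from the following form of the Arzel\`a--Ascoli theorem. It applies to a nonnegative scalar function $a^\ep(s)$ on taking $\eta_s^\ep=a^\ep(s)\delta_0$.

\begin{lemma}\label{lem:select}
Let $\eta_s^\ep$ be nonnegative measures on $\R_+$, indexed by $s$ in an interval $I$. Suppose that for each compact interval $J\subset I$ and each $\varphi\in{\cal C}_c^\infty(\R_+)$, for $\ep$ small and $s,s'\in J$,
\[
\br{\eta_s^\ep}w\le C_J,\qquad |\br{\eta_s^\ep-\eta_{s'}^\ep}\varphi|\le C_{J,\varphi}\,(|s-s'|+\ep).
\]
Then there are a subsequence and nonnegative measures $\eta_s$, with $\br{\eta_s}w\le C_J$ on $J$, such that for every $f\in X$ the function $s\mapsto\br{\eta_s}f$ is continuous and is the locally uniform limit of $s\mapsto\br{\eta_s^\ep}f$.
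\end{lemma}

\begin{lemma}\label{lem:coef}
Assume \eqref{as:k}, \eqref{as:growth}, \eqref{as:coef} and \eqref{as:kcompact}. Along a subsequence, the following hold.
\begin{itemize}
\item[a)] Each rate $z^\ep$ converges locally uniformly on $(0,\infty)$ to a continuous function $z$ with $0\le z\le Kx^\kappa$. If $\kappa>0$, this holds on $\R_+$, with $z(0)=0$.
\item[b)] There are probability measures $k_y$ on $[0,y]$, invariant under $x\mapsto y-x$, with the following property. For every $\varphi\in{\cal C}(\R_+)$, both $\br{\pi_y^\ep}\varphi$ and $\int_0^\infty k^\ep(x,y)\varphi(x)\ud x$ converge to $\br{k_y}\varphi$, locally uniformly in $y\ge0$, and the limit is continuous in $y$.
\item[c)] If moreover
\begin{equation}\label{as:atom}
\varphi(x_0)\,k_y(\{x_0\})=0\qquad\text{for all }y\ge0,
\end{equation}
then both $P^\ep\varphi(y)$ and $\int_{x_\ep}^\infty k^\ep(x,y)\varphi(x)\ud x$ converge to $P\varphi(y)$, locally uniformly in $y\ge0$, and $P\varphi$ is continuous.
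\end{itemize}
\end{lemma}

When $\kappa=0$, we put $z(0)=z(0^+)$ if this limit exists, and $z(0)=0$ otherwise. Both lemmas are proved in the Appendix.

\subsection{Main results}

\begin{theorem}\label{th:limit}
Assume \eqref{as:k}, \eqref{as:growth} and \eqref{as:init}--\eqref{as:kcompact}. There is a subsequence along which the coefficients converge as in Lemma \ref{lem:coef} and, for all $T>0$ and $\varphi\in{\cal C}_0(\R_+)$,
\[
v^\ep(t)\to V(t),\qquad \int_0^\infty u^\ep(t,x)\varphi(x)\ud x\to\br{U_t}\varphi\qquad\text{uniformly on }[0,T].
\]
The function $V$ is continuous. The measures $U_t$ are nonnegative, weakly-$\star$ continuous in $t$ and carried by $[x_0,\infty)$, and $\br{U_t}{1+x+x^p}$ is bounded on $[0,T]$. The pair $(U,V)$ satisfies \eqref{eq:weak} and \eqref{eq:mass}.
\end{theorem}

\begin{theorem}\label{th:ODE}
This pair also satisfies \eqref{eq:ODE}, and is thus a monomer preserving weak solution, in each of the following cases:
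\begin{itemize}
\item[i)] $x_0=0$, and either $\theta>0$ or $\tau_i$ does not depend on $i$;
\item[ii)] $x_0>0$ and $k_y(\{x_0\})=0$ for all $y$. The last condition holds whenever $k_{i,j}\le K/j$ for all $i$ and all $j\ge2$.
\end{itemize}
\end{theorem}

These are Theorems 2 and 3 of \cite{DGL}, with the endpoint corrections of Section \ref{sec:discuss}. For $x_0>0$, \cite{DGL} requires $|\sum_{r\le i}(k_{r,j+1}-k_{r,j})|\le K/j$ in addition to $k_{i,j}\le K/j$.

\section{Moment estimates and passage to the limit}\label{sec:moments}

The measure $\nu_t^\ep$ is carried by the grid $\Lambda_\ep=\{\ep i:i\ge n_0\}$. For a function $f$ on this grid, define
\[
L_t^\ep f=-\mu^\ep f+v^\ep(t)\,\tau^\ep D^\ep f+\beta^\ep(2P^\ep f-f),\qquad D^\ep f(y)=\frac{f(y+\ep)-f(y)}\ep.
\]
If $f(x)=cx$ for all large $x$, where $c$ may be $0$, then
\begin{equation}\label{eq:dual}
\br{\nu_t^\ep}f=\br{\nu_0^\ep}f+\int_0^t\br{\nu_s^\ep}{L_s^\ep f}\ud s.
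\end{equation}
Indeed, for the indicator of a grid point this is \eqref{eq:rescaled}. For $f=x$ it is \eqref{eq:massep} minus the integral of \eqref{eq:ODEep}, because \eqref{as:k} gives
\begin{equation}\label{eq:Lx}
L_t^\ep x=-x\mu^\ep+v^\ep\tau^\ep-\beta^\ep g^\ep\qquad\text{on }\Lambda_\ep.
\end{equation}
On the grid, any $f$ as above is a finite linear combination of these functions.

\begin{lemma}\label{lem:moment}
Let $T>0$, $\bar v=\rho^0+\lambda T$ and $A=K(1+p2^{p-1}\bar v)$. For $0\le t\le T$,
\[
v^\ep(t)\le\bar v,\qquad\br{\nu_t^\ep}w\le Me^{At}.
\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:massep}. Let $y\in\Lambda_\ep$. Since $\ep\le y$, we have $D^\ep w(y)\le p(2y)^{p-1}$. Since $\pi_y^\ep$ is a probability measure on $[0,y]$ with mean $y/2$, we have $2P^\ep w(y)\le2+y^p=w(y)+1$. As $y^r\le w(y)$ for $0\le r\le p$, it follows that
\[
L_t^\ep w(y)\le Kp2^{p-1}\bar v\,y^{p-1+\theta}+Ky^\alpha\le Aw(y).
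\]
If $y\ge1$, then \eqref{eq:Lx} also gives $L_t^\ep x(y)\le K\bar vy^\theta\le Ay$.

Now take $R>2/\ep$ and $f_R=\min(w,Rx)$. The values of $f$ at points other than $y$ enter $L_t^\ep f(y)$ with nonnegative coefficients. Hence $L_t^\ep f_R(y)\le L_t^\ep h(y)$, where $h$ is whichever of $w$ and $Rx$ attains the minimum at $y$. For $y\le1$ it is $w$, because $w(y)\le2<Ry$. The two inequalities above therefore yield
\[
L_t^\ep f_R\le Af_R\qquad\text{on }\Lambda_\ep.
\]
Since $f_R=Rx$ for large $x$, we may use \eqref{eq:dual}, and Gronwall's lemma gives $\br{\nu_t^\ep}{f_R}\le Me^{At}$. Let $R\to\infty$ and apply monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:limit}]
\emph{Compactness.} Start from the subsequence of Lemma \ref{lem:coef}. For $\varphi\in{\cal C}_c^\infty(\R_+)$ and $t\le T$,
\[
|L_t^\ep\varphi|\le K(4\|\varphi\|_\infty+\bar v\|\varphi'\|_\infty)\,w.
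\]
By \eqref{eq:dual}, \eqref{eq:ODEep} and Lemma \ref{lem:moment}, the functions $\br{\nu_t^\ep}\varphi$ and $v^\ep(t)$ are thus Lipschitz on $[0,T]$, uniformly in $\ep$. Lemma \ref{lem:select}, with $I=\R_+$, provides $V$ and $U$ such that
\begin{equation}\label{eq:conv}
v^\ep(t)\to V(t),\qquad\br{\nu_t^\ep}f\to\br{U_t}f\quad(f\in X),
\end{equation}
uniformly on every $[0,T]$. The limits are continuous in $t$, and $\br{U_t}w$ is locally bounded. Since $x_\ep\to x_0$, the measure $U_t$ is carried by $[x_0,\infty)$. A function of ${\cal C}_0(\R_+)$ is uniformly continuous, so its integrals against $u^\ep$ and $\nu^\ep$ have the same uniform limit.

\emph{Products.} Let $z$ be a rate of order $\kappa$. Let $h^\ep\to h$ locally uniformly on $\R_+$, with $h$ continuous and $|h^\ep|\le C(1+x^q)$, where $0\le q<p-\kappa$. We claim that, uniformly on $[0,T]$ and with a continuous limit,
\begin{equation}\label{eq:product}
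\br{\nu_t^\ep}{z^\ep h^\ep}\to\br{U_t}{zh}\qquad\text{if $\kappa>0$, or $h(0)=0$, or $x_0>0$.}
\end{equation}
In the first two cases $zh\in X$ and $\|z^\ep h^\ep-zh\|_w\to0$. Indeed, both products are small near $0$, being bounded by $Kx^\kappa(|h|+o(1))$; both are $o(w)$ at infinity, uniformly in $\ep$; and the convergence is uniform in between. The claim then follows from Lemma \ref{lem:moment} and \eqref{eq:conv}. The third case reduces to the second on multiplying $h^\ep$ and $h$ by $\min(1,2x/x_0)$, which changes neither side for small $\ep$.

\emph{The equations.} Let $\varphi\in{\cal C}_c^\infty((x_0,\infty))$. The functions $\varphi$, $D^\ep\varphi$ and $2P^\ep\varphi-\varphi$ are uniformly bounded. They converge locally uniformly to $\varphi$, $\varphi'$ and $2P\varphi-\varphi$, the last by Lemma \ref{lem:coef}\,c). These limits are continuous and vanish at $0$. So \eqref{eq:product} applies to the three terms of $L_s^\ep\varphi$, and \eqref{eq:dual} passes to the limit \eqref{eq:weak}. Likewise \eqref{eq:massep} passes to the limit \eqref{eq:mass}: use \eqref{eq:conv} with $f=x$, and \eqref{eq:product} with $z=\mu$ and $h^\ep=x$, recalling that $1+m<p$.
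\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ODE}]
In both cases $\varphi=x$ satisfies \eqref{as:atom}. By Lemma \ref{lem:coef}, $g^\ep(y)=2\br{\pi_y^\ep}x-2P^\ep x(y)$ converges locally uniformly to $g(y)$, which is continuous with $g(0)=0$. As $g^\ep$ is uniformly bounded, \eqref{eq:product} gives $\br{\nu_t^\ep}{\beta^\ep g^\ep}\to\br{U_t}{\beta g}$.

Next, $\br{\nu_t^\ep}{\tau^\ep}\to\br{U_t}\tau$. This follows from \eqref{eq:product} with $h^\ep=1$ if $\theta>0$ or $x_0>0$, and from \eqref{eq:conv} with $f=1$ if $\theta=0$ and $\tau_i$ is constant. Thus the right side of \eqref{eq:ODEep} converges uniformly on $[0,T]$ to a continuous limit, and \eqref{eq:ODE} holds.

Finally, suppose that $x_0>0$ and $k_{i,j}\le K/j$. Take a continuous $\varphi$ supported in $[x_0-\delta,x_0+\delta]$, with $0\le\varphi\le1=\varphi(x_0)$. For $y>0$,
\[
k_y(\{x_0\})\le\lim_{\ep\to0}\br{\pi_y^\ep}\varphi\le\lim_{\ep\to0}\Big(\frac{2\delta}\ep+1\Big)\frac K{\lfloor y/\ep\rfloor}=\frac{2K\delta}y.
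\]
Letting $\delta\to0$ gives $k_y(\{x_0\})=0$. This also holds for $y=0$, where $k_y$ is the unit mass at the origin.
\end{proof}

\section{Boundary condition for the continuous system}\label{sec:bound}

The condition $V\tau(x_0)U(t,x_0)=0$ is imposed in \cite{GPW,LW}, and is obtained by a formal computation in \cite[Section 4]{DGL}. The proof above justifies it.

\begin{corollary}
In case ii) of Theorem \ref{th:ODE}, \eqref{eq:weak} holds for all $\varphi\in{\cal C}_c^\infty(\R_+)$. If $U$ has a density that is continuous on $[0,T]\times[x_0,\infty)$, then $V(t)\tau(x_0)U(t,x_0)=0$ on $[0,T]$.
\end{corollary}

\begin{proof}
Now every $\varphi$ satisfies \eqref{as:atom}, and \eqref{eq:product} needs no condition at $0$, so the proof of \eqref{eq:weak} applies unchanged. Take $\varphi(x)=\psi((x-x_0)/\delta)$, with $\psi\in{\cal C}_c^\infty(\R)$ and $\psi(0)=1$, and let $\delta\to0$. The transport term tends to $-\int_0^tV(s)\tau(x_0)U(s,x_0)\ud s$. All other terms tend to $0$ by dominated convergence, since neither $U_s$ nor $k_y$ charges $x_0$.
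\end{proof}

\section{Discussion on the endpoints}\label{sec:discuss}

Lemma \ref{lem:coef} differs from Lemmas 1 and 2 of \cite{DGL} in two places. Neither affects the convergence of the solutions or the equations \eqref{eq:weak}--\eqref{eq:mass}.

\subsection{Rates of order zero}

In \cite[Lemma 1]{DGL} the limit rate is said to be continuous at $0$ even when $\kappa=0$. However, $z_i=1+\sin(\log i)$ satisfies \eqref{as:growth} and \eqref{as:coef} with $\kappa=0$. Every subsequential limit of $z^\ep$ has the form $1+\sin(c+\log x)$, which has no limit at $0$.

\subsection{Test functions at the minimal size}

In \cite[Lemma 2]{DGL} the convergence in Lemma \ref{lem:coef}\,c) is stated without \eqref{as:atom}. It is used there only for $\varphi$ supported in $(x_0,\infty)$, for which \eqref{as:atom} is automatic. The condition cannot be omitted. Take $x_0>0$, $n_0=\lceil x_0/\ep\rceil$ and
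\[
\sum_ik_{i,j}\delta_i=\tfrac12\big(\delta_{\lfloor j/2\rfloor}+\delta_{\lceil j/2\rceil}\big).
\]
This kernel satisfies \eqref{as:k} and \eqref{as:kcompact}. Let $\varphi=1$ on $[0,2x_0]$. For $y\le3x_0$ and small $\ep$, the integral $\int_{x_\ep}^\infty k^\ep(x,y)\varphi(x)\ud x$ equals $0$, $\frac12$ or $1$ according as $\lfloor y/\ep\rfloor$ is less than, equal to or greater than $2n_0-1$. Its pointwise limit is $0$ to the left of $2x_0$ and $1$ to the right, but it equals $\frac12$ on an interval approaching $2x_0$. No subsequence converges locally uniformly.

\appendix
\section{Appendix}

\subsection{The compactness lemma}

\begin{proof}[Proof of Lemma \ref{lem:select}]
The map $f\mapsto f/w$ is an isometry of $X$ onto ${\cal C}_0(\R_+)$, and some countable set ${\cal D}\subset{\cal C}_c^\infty(\R_+)$ is dense in $X$. By a diagonal extraction, $\br{\eta_s^\ep}\varphi$ converges for all $\varphi\in{\cal D}$ and all rational $s\in I$. Let $J\subset I$ be a compact interval of positive length. Comparing each $s\in J$ with a finite $\delta$-dense set of rationals of $J$, we get
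\[
\limsup_{\ep,\ep'\to0}\ \sup_{s\in J}|\br{\eta_s^\ep-\eta_s^{\ep'}}\varphi|\le2C_{J,\varphi}\,\delta.
\]
So $\br{\eta_s^\ep}\varphi$ converges uniformly on $J$, and its limit is Lipschitz. Since $|\br{\eta_s^\ep}f|\le C_J\|f\|_w$, the uniform convergence and the continuity of the limit extend to all $f\in X$. For each $s\in J$ the limit is a positive linear form on $X$ of norm at most $C_J$, and the Riesz representation theorem gives $\eta_s$.
\end{proof}

\subsection{Compactness of the coefficients}

\begin{proof}[Proof of Lemma \ref{lem:coef}]
a) We have $0\le z^\ep\le Kx^\kappa$. By \eqref{as:coef}, the jump of $z^\ep$ between cells $i$ and $i+1$ is at most $K\ep(\ep i)^{\kappa-1}$, which is $O(\ep)$ on compact subsets of $(0,\infty)$. So Lemma \ref{lem:select} applies with $I=(0,\infty)$. If $\kappa>0$, the bound $Kx^\kappa$ extends the convergence up to $0$.

b) Exchanging the sums in \eqref{as:kcompact} gives
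\[
\Big|\sum_r(k_{r,j+1}-k_{r,j})(a-r)_+\Big|\le K
\]
for $a=i-1$. The sum is affine in $a$ between integers, so this holds for all $a\ge0$. It also holds for $j=0,1$, since both laws are then carried by $[0,2]$ and $K\ge2$. For $\varphi\in{\cal C}_c^\infty(\R_+)$, Taylor's formula reads
\[
\varphi(\ep r)=\ep\int_0^\infty(a/\ep-r)_+\,\varphi''(a)\ud a.
\]
Hence $|\br{\pi_{y+\ep}^\ep-\pi_y^\ep}\varphi|\le K\ep\|\varphi''\|_{L^1}$, and summing over cells,
\[
|\br{\pi_y^\ep-\pi_{y'}^\ep}\varphi|\le K\|\varphi''\|_{L^1}\,(|y-y'|+\ep).
\]
As $\pi_y^\ep$ is a probability measure on $[0,y]$, Lemma \ref{lem:select} applies with $I=\R_+$, and the limit $k_y$ is again a probability measure on $[0,y]$. The supports are locally bounded in $y$, so the convergence holds for every continuous $\varphi$. The invariance of $\pi_y^\ep$ under $x\mapsto\ep\lfloor y/\ep\rfloor-x$ passes to the limit.

Replacing $\pi_y^\ep$ by $k^\ep(x,y)\ud x$ moves mass by less than $\ep$, and never across $x_\ep$. By the local uniform continuity of $\varphi$, it changes the limit neither in b) nor in c).

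c) We may assume $\varphi\ge0$. Let $\chi(s)=\min(1,s_+)$ and
\[
\chi_\delta^-(x)=\chi\Big(\frac{x-x_0}\delta-1\Big),\qquad\chi_\delta^+(x)=\chi\Big(\frac{x-x_0}\delta+2\Big).
\]
When $|x_\ep-x_0|\le\delta$, the indicators of $[x_\ep,\infty)$ and $[x_0,\infty)$ lie between $\chi_\delta^-$ and $\chi_\delta^+$. Therefore
\begin{gather*}
\br{\pi_y^\ep}{\varphi\chi_\delta^-}\le P^\ep\varphi(y)\le\br{\pi_y^\ep}{\varphi\chi_\delta^+},\\
\br{k_y}{\varphi\chi_\delta^-}\le P\varphi(y)\le\br{k_y}{\varphi\chi_\delta^+}.
\end{gather*}
By b), the bounds in the first line converge locally uniformly to those in the second, which are continuous in $y$. As $\delta\downarrow0$, the gap between the latter decreases to $\varphi(x_0)k_y(\{x_0\})=0$, locally uniformly by Dini's theorem. Hence $P\varphi$ is continuous and $P^\ep\varphi\to P\varphi$ locally uniformly.
\end{proof}

\end{document}
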